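\documentclass[onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite,enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Ag}{Ag}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Vote}{Vote}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{The Share Size of Robust Secret Sharing\\ up to an Additive Logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A robust secret sharing scheme hides a secret of $m$ bits from any $t$ of $n$ players and recovers it with probability $1-2^{-\kappa}$ after $t$ shares have been modified. This work determines the share size needed for this task, against a non-rushing adversary, up to an additive logarithmic term. For all $n>2t$, a scheme is constructed whose shares have $(m+2\kappa)/(n-2t)+O(\log(nm\kappa))$ bits and whose reconstruction runs in expected polynomial time. The leading term is optimal whenever $n\le 3t$, which is the range in which failures are unavoidable.
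In the most studied case $n=2t+1$, the overhead over the length of the secret is therefore $2\kappa+O(\log(nm\kappa))$. The published schemes pay either a term linear in $n$ or a polylogarithmic multiple of $\kappa$. A variant with worst-case polynomial running time has overhead $(2+\varepsilon)\kappa+O(\log(nm\kappa))$ for any fixed $\varepsilon>0$.
\end{abstract}

\section{Introduction}

Data that is spread over several servers has to be protected both from servers that read it and from servers that alter it. Secret sharing \cite{Shamir} solves the first problem: each of $n$ players receives a share, and any $t$ shares together reveal nothing. As Shamir's shares form a Reed--Solomon codeword, the second problem is solved at no extra cost if $n>3t$ \cite{MS}. If $n\le 2t$, it has no solution. In between, the secret can be recovered from $t$ modified shares only if the shares are made longer and a failure probability $2^{-\kappa}$ is accepted. Schemes that achieve this are called \emph{robust}. The same object describes the private and reliable transmission of a message in one round over $n$ channels, of which $t$ are controlled by an adversary \cite{DDWY,KS}.

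The main question about robust schemes is how long the shares have to be. Most attention has gone to the extreme case $n=2t+1$. Here, a secret of $m$ bits is known to require shares of $m+\kappa$ bits (see \cite{BPRW,MSV}), and the excess over $m$ is called the \emph{overhead}. Two models are in use. A \emph{non-rushing} adversary sees only the shares that it controls, as in the storage and transmission problems above. A \emph{rushing} adversary also observes the honest players during an interactive reconstruction. This work considers the first model.

Earlier constructions follow two approaches (cf.~Table~\ref{tab:comparison}). In the first, the players authenticate each other's shares. Rabin and Ben-Or \cite{RB} obtained overhead $\tilde O(n\kappa)$ in this way, and Cevallos, Fehr, Ostrovsky, and Rabani \cite{CFOR} reduced it to $\tilde O(n+\kappa)$. Bishop, Pastro, Rajaraman, and Wichs \cite{BPRW} let each player verify only a hidden random set of others and reached $\tilde O(\kappa)$. Fehr and Yuan \cite{FY19,FY20} and Manurangsi, Srinivasan, and Vasudevan \cite{MSV} extended this to rushing adversaries, the latter with overhead $O(\kappa\log n\log(nm))$.
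In the second approach, the secret itself carries an algebraic manipulation detection (AMD) code, and all sets of $t+1$ shares are tried \cite{CDF,CDFPW}. The overhead is then $2\kappa+O(n+\log m)$, and the time is exponential. List decoding removes the dependence on $n$ and the exhaustive search if $t\le(1/2-\varepsilon)n$ \cite{CDDFS,Cheraghchi}, but it does not reach $n=2t+1$. To the best of our knowledge, the optimal overhead has not been determined up to lower-order terms, even for inefficient schemes.

\begin{table}[h]
\centering
\caption{Overhead of robust secret sharing for $n=2t+1$. The notation $\tilde O$ hides factors polylogarithmic in $n$, $m$, and $\kappa$.}
\label{tab:comparison}
\begin{tabular}{llll}
\toprule
Scheme & Overhead & Reconstruction time & Rushing\\
\midrule
\cite{RB} & $\tilde O(n\kappa)$ & polynomial & yes\\
\cite{CDF,CDFPW} & $2\kappa+O(n+\log m)$ & exponential & no\\
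\cite{CFOR} & $\tilde O(n+\kappa)$ & polynomial & yes\\
\cite{BPRW} & $\tilde O(\kappa)$ & polynomial & no\\
\cite{FY20} & $\tilde O(\kappa)$ & polynomial & yes\\
\cite{MSV} & $O(\kappa\log n\log(nm))$ & polynomial & yes\\
\midrule
Theorem~\ref{thm:main} & $2\kappa+O(\log(nm\kappa))$ & expected polynomial & no\\
Corollary~\ref{cor:strict} & $(2+\varepsilon)\kappa+O(\log(nm\kappa))$ & polynomial & no\\
\bottomrule
\end{tabular}
\end{table}

\textbf{Our Contribution:}
We construct, for all $n>2t$, a robust scheme with shares of
\[
\frac{m+2\kappa}{n-2t}+O(\log(nm\kappa))
\]
bits (Theorem~\ref{thm:main}). For $n\le 3t$, no scheme has shares shorter than $(m+2\kappa-18)/(n-2t)$ bits (Theorem~\ref{thm:lower}). This lower bound carries an argument of Ogata, Kurosawa, and Stinson \cite{OKS} over from the detection of cheaters to correction. The contribution of this work is the construction that meets it.

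In our scheme, each player verifies only $O(\log n)$ others, with tags of constant length. This is far too little to exclude forgeries with probability $1-2^{-\kappa}$. We use the verification only to decide in which \emph{order} the candidates for the secret are tried, and an AMD code has the last word. If the verification misbehaves at $\sigma$ players, then $n^{O(\sigma)}$ candidates have to be tried. This happens with probability $n^{-C\sigma}$, where the constant $C$ can be made as large as we like. Hence, the expected number of candidates is polynomial, and the AMD code needs only $O(\log n)$ additional bits.

Several ingredients come from earlier work. Hidden verification graphs with masked tags are due to \cite{BPRW}. Corrupted players who leave their shares intact are used to pay for decoding errors in \cite{CFOR,BPRW,FY19,MSV}, and the last three apply list decoding when there are many such players. Pruning a list with an AMD code is from \cite{CDF,CDDFS,Cheraghchi}.

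\textbf{Structure of the Paper:}
Section~\ref{sec:prelim} collects the definitions and tools. Section~\ref{sec:share} describes the dealer and bounds the probability that the verification misbehaves. In Section~\ref{sec:locate}, we locate the modified shares up to a small number of mistakes, by a matching computation and a vote. Section~\ref{sec:rec} gives the reconstruction algorithm and the main theorem, and Section~\ref{sec:lower} shows that the share size is optimal.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$, denote the symmetric difference of sets by $\sd$, and take logarithms to base $2$. Bit strings are vectors over $\F_2$. Elements of $\F_{2^v}$ are identified $\F_2$-linearly with strings of $v$ bits, and this field can be constructed in time $\poly(v)$ \cite{Shoup}. Throughout, $n>2t\ge2$ and
\[
k=n-t,\qquad g=n-2t,\qquad \eta=10^{-4}.
\]
All constants hidden by the $O$-notation are absolute.

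\subsection{Robust Secret Sharing}

\begin{definition}[Robust secret sharing]
An $(n,t,m,\kappa)$ \emph{robust scheme} consists of a randomized dealer, which maps a secret $s\in\F_2^m$ to $n$ shares, and a reconstruction algorithm, with the following properties.
\begin{itemize}
\item \emph{Privacy:} The distribution of any $t$ shares does not depend on $s$.
\item \emph{Robustness:} Let a computationally unbounded adversary, who may know $s$, adaptively corrupt up to $t$ players, read their shares, and replace them. For every $s$ and every such adversary, the reconstruction from the resulting $n$ shares returns $s$ with probability at least $1-2^{-\kappa}$.
\end{itemize}
The \emph{share size} is the maximal length of a share in bits.
\end{definition}

Missing or malformed shares are replaced by a fixed default. We assume that the dealer can draw uniformly from $[n]$.

\begin{remark}\label{rem:view}
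We may assume that the adversary is deterministic and corrupts exactly $t$ players. Its \emph{view} consists of the corrupted set and the shares of this set. Whether a given set $B$ ends up as the corrupted set is determined by the shares of $B$. Therefore, conditioning on a value of the view is the same as conditioning on the values of the shares of a fixed set of $t$ players.
\end{remark}

\subsection{Folded Reed--Solomon Codes}

Let $\ell=3/\eta$ and $u=\ell^2$. Let $\F=\F_{2^v}$ with $2^v>(2un)^2$, and let $\omega\in\F$ have multiplicative order at least $2un$. Fewer than $(2un)^2$ elements have a smaller order, so $\omega$ can be found by trial. For $f\in\F[X]$ of degree less than $uk$ and $j\in[n+g]$, the $j$-th \emph{block} of $f$ is
\[
f[j]=\bigl(f(\omega^{(j-1)u}),f(\omega^{(j-1)u+1}),\dots,f(\omega^{ju-1})\bigr).
\]
The first $n$ blocks form a codeword of a folded Reed--Solomon code \cite{GR}. Any $k$ blocks can be prescribed freely and determine $f$. From now on, all polynomials denoted by $f$ or $f'$ have degree less than $uk$.

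Given a received word $(c_1',\dots,c_n')$ of blocks, let
\[
\Ag(f')=\{j\in[n]: f'[j]=c_j'\}.
\]
For $S\subseteq[n]$ with $|S|\ge k$, let $\Dec(S)$ be the polynomial $f'$ with $|S\setminus\Ag(f')|\le(|S|-k)/2$, if there is one. It is unique, it satisfies $|\Ag(f')|\ge k$, and it is found by any bounded distance decoder for Reed--Solomon codes.

\begin{lemma}[See \cite{GW,KRSW}]\label{lem:list}
There are at most $n^\ell$ polynomials $f'$ with $|\Ag(f')|\ge k+\eta n$, and they can be computed in time $\poly(n,v)$.
\end{lemma}
\begin{IEEEproof}
As we need a running time that is polynomial in $v$, a proof is included in Appendix~\ref{app:list}.
\end{IEEEproof}

By linearity, adding the blocks of a polynomial $f$ to the received word adds $f$ to $\Dec(S)$ and to every member of this list.

\subsection{Algebraic Manipulation Detection}

Let $w\ge1$ and let $\nu$ be the least odd integer with $\nu\ge m/w$. Pad $s\in\F_2^m$ with zeros and split it into $s_1,\dots,s_\nu\in\F_{2^w}$. For $z\in\F_{2^w}$, let
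\[
\Enc(s,z)=\Bigl(s,\ z,\ z^{\nu+2}+\sum_{i=1}^{\nu}s_iz^i\Bigr)\in\F_2^{m+2w}.
\]
Strings of this form are called \emph{valid}.

\begin{lemma}[\cite{CDFPW}]\label{lem:amd}
Let $s\in\F_2^m$, and let $e\in\F_2^{m+2w}$ be nonzero on its first $m$ bits. Then $\Enc(s,z)+e$ is valid for at most $m+2$ values of $z$.
\end{lemma}
\begin{IEEEproof}
Write $e=(e_s,e_z,e_y)$. Validity is a polynomial equation in $z$ of degree at most $\nu+1\le m+2$. If $e_z\neq0$, the coefficient of $z^{\nu+1}$ is $(\nu+2)e_z\ne0$. If $e_z=0$, the equation is $\sum_i (e_s)_iz^i=e_y$, which is nontrivial.
\end{IEEEproof}

\subsection{Pseudorandom Walks and Strings}

\begin{lemma}[Expander walks, cf.~\cite{Gillman,LP}]\label{lem:walk}
For all $n$ and $d$, there is an efficiently computable sequence $j_1,\dots,j_d\in[n]$, generated from a uniform seed of $O(d+\log n)$ bits, with the following property. For $R\subseteq[n]$, let $\rho=|R|/n$ and $Z=|\{l:j_l\in R\}|$. Then
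\[
\Pr\{|Z-\rho d|>\eta d\}\le2e^{-\eta^2d/16},\qquad \E[2^{-Z}]\le e^{-0.49\rho d},\qquad \E[2^{Z}]\le e^{4\rho d}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:walk}.
\end{IEEEproof}

\begin{lemma}[Small-bias strings \cite{AGHP}]\label{lem:bias}
For all $L_0$ and $W$, there is an efficiently computable string of $L_0$ bits, generated from a uniform seed of $O(W+\log L_0)$ bits, in which any $q$ linearly independent parities take any prescribed values with probability at most $2^{-q}+2^{-W}$.
\end{lemma}
\begin{IEEEproof}
The generators of \cite{AGHP} give every nonempty parity a bias of at most $2^{-W}$ with this seed length. The claim follows by Fourier inversion on $\F_2^q$.
\end{IEEEproof}

\subsection{Sets of Maximum Surplus}

For a set $I$ of vertices of a simple graph, let $N(I)$ be the set of vertices with a neighbor in $I$. The \emph{surplus} of $I$ is $|I|-|N(I)|$. A \emph{critical set} is an independent set whose surplus is maximal among all sets of vertices.

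\begin{lemma}[See \cite{NT,Zhang}]\label{lem:critical}
Every graph has a critical set, and one can be computed in polynomial time. If $X$ is critical and $H$ is any set of vertices, then the surplus of $X\cap H$ is at least that of $H$.
\end{lemma}
\begin{IEEEproof}
By K\H{o}nig's theorem, a set $I$ of maximum surplus is obtained from a maximum matching in the bipartite double cover of the graph. The set $X=I\setminus N(I)$ is independent, and $N(X)\subseteq N(I)\setminus I$. Thus, $X$ also has maximum surplus. The function $|N(\cdot)|$ is submodular, so the surpluses of $X\cap H$ and $X\cup H$ add up to at least those of $X$ and $H$. As the surplus of $X\cup H$ is at most that of $X$, the second claim follows.
\end{IEEEproof}

\section{Sharing with Sparse Verification}\label{sec:share}

\subsection{The Sharing Algorithm}

The scheme has a parameter $d\ge C\log n$, where $C$ is a sufficiently large absolute constant. We set
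\begin{equation}\label{eq:param}
C_1=10^6,\qquad w=\kappa+2+\bigl\lceil\log\bigl((m+2)n^{C_1}\bigr)\bigr\rceil,\qquad b=1+2/\eta,\qquad W=10bd.
\end{equation}
We choose the least $v$ with $guv\ge m+2w$ and $2^v>(2un)^2$, and let $L=uv+W$.

Player $j$ holds a string $x_j\in\F_2^L$, which consists of a block and a \emph{mask} of $W$ bits. In addition, every player $i$ holds a \emph{seed} $\xi_i$ with two parts. The first part generates targets $j(i,1),\dots,j(i,d)\in[n]$ by Lemma~\ref{lem:walk}. The second part generates a string of $dbL$ bits by Lemma~\ref{lem:bias}, which is read as $d$ matrices $M_{i,1},\dots,M_{i,d}\in\F_2^{b\times L}$. We call the pair $(i,l)$ an \emph{edge} from $i$ into $j(i,l)$. Loops and parallel edges are allowed.

\begin{definition}
The seeds $\xi=(\xi_1,\dots,\xi_n)$ are \emph{admissible} if every player $j$ receives at most $8d$ edges, and the rows of the matrices of all edges into $j$, restricted to the $W$ mask columns, are linearly independent.
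\end{definition}

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{Secret $s\in\F_2^m$}
\KwOut{Shares of the players $1,\dots,n$}
Draw $z\in\F_{2^w}$ uniformly\;
Draw $f$ uniformly among the polynomials with $(f[n+1],\dots,f[n+g])=(\Enc(s,z),0,\dots,0)$\;
Draw independent uniform masks $r_j\in\F_2^W$ and set $x_j=(f[j],r_j)$ for $j\in[n]$\;
Draw independent uniform seeds $\xi_1,\dots,\xi_n$, and repeat until they are admissible\;
Set $\tau_{i,l}=M_{i,l}\,x_{j(i,l)}$ for all edges $(i,l)$\;
Give $(x_i,\xi_i,\tau_{i,1},\dots,\tau_{i,d})$ to player $i$\;
\caption{Dealer}\label{alg:share}
\end{algorithm}

\begin{lemma}\label{lem:dealer}
Algorithm~\ref{alg:share} has the following properties.
\begin{enumerate}[label=\roman*)]
\item The share size is $(m+2\kappa)/g+O(d+\log(m\kappa))$.
\item Uniform seeds are admissible with probability at least $1/2$.
\item The scheme is private. Moreover, $z$ is independent of the pair consisting of $\xi$ and the view of the adversary.
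\end{enumerate}
\end{lemma}
\begin{IEEEproof}
i) A block has $uv\le(m+2w)/g+O(\log n)$ bits. The mask and the tags have $O(d)$ bits, and the seed has $O(d+\log L)$ bits.

ii) Let $Z$ be the number of edges into a fixed player. By Lemma~\ref{lem:walk} and the independence of the $n$ walks, $\E[2^Z]\le e^{4d}$. Hence, $Z>8d$ with probability at most $e^{4d}2^{-8d}\le2^{-2d}$. Now fix walks for which all players receive at most $8d$ edges. Consider a nonempty set of rows that belong to edges into $j$, and let $i$ be a player who owns one of them. The $W$ mask coordinates of the sum of $i$'s rows in this set are linearly independent parities of $i$'s string. By Lemma~\ref{lem:bias}, they cancel the remaining rows with probability at most $2^{1-W}$. In total, the seeds are not admissible with probability at most $n2^{-2d}+n2^{8bd+1-W}\le1/2$.

iii) Fix $(s,z)$, admissible seeds, and a set $B$ of $t$ players. As $t+g=k$, the strings $x_j$ with $j\in B$ are uniform. The tags of edges from $B$ into $B$ are determined by these strings. By admissibility, the tags of edges from $B$ into a player $j\notin B$ are made uniform by the mask $r_j$, independently of $f$ and of the other masks. So the distribution of the shares of $B$, given $\xi$, does not depend on $(s,z)$. Both claims follow, the second by Remark~\ref{rem:view}.
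\end{IEEEproof}

\subsection{The Conflict Graph}

Let $(x_i',\xi_i',\tau_i')$ be the share received from player $i$, and let $c_i'$ be the block in $x_i'$. From now on, the edges, targets, and matrices are those generated by the received seeds. An edge $(i,l)$ \emph{accepts} if $\tau_{i,l}'=M_{i,l}\,x'_{j(i,l)}$, and it \emph{rejects} otherwise. In the \emph{conflict graph} $\Gamma$ on $[n]$, two distinct players are adjacent if one of them has a rejecting edge into the other. Unless stated otherwise, $N(\cdot)$ refers to $\Gamma$.

For the analysis, let $B$ be the set of corrupted players and $H=[n]\setminus B$ the set of honest players. Further, let
\[
A=\{j:x_j'\ne x_j\}\subseteq B,\qquad G=[n]\setminus A,\qquad \pi=t-|A|=|G|-k.
\]
An edge from $H$ into $G$ always accepts. In particular, $H$ is independent in $\Gamma$. A player is \emph{unbalanced} for a set $R$ if the number of its edges into $R$ differs from $d|R|/n$ by more than $\eta d$.

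\begin{definition}\label{def:regular}
For an integer $\sigma\ge1$, an execution is \emph{$\sigma$-regular} if the following conditions hold.
\begin{enumerate}[label=(R\arabic*),leftmargin=3em]
\item For every $R\subseteq[n]$, at most $\eta|R|+\sigma$ honest players are unbalanced for $R$.
\item At most $\sigma$ honest players are unbalanced for $A$ or have more than $\eta d$ accepting edges into $A$.
\item At most $\sigma$ players receive fewer than $d/4$ edges from $H$.
\item At most $\sigma$ players of $A$ receive more than $d/20$ accepting edges from $H$.
\end{enumerate}
We denote the least such $\sigma$ by $\sigma^*$.
\end{definition}

An honest edge $(i,l)$ into $j$ accepts if and only if $M_{i,l}(x_j'-x_j)=0$. Therefore, $\sigma^*$ is determined by $\xi$ and the view of the adversary.

\begin{lemma}\label{lem:tail}
Let $c=\eta^2/20$. For every secret, every adversary, and every $\sigma\ge1$, we have $\Pr\{\sigma^*>\sigma\}\le2^{-cd(\sigma+1)}$.
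\end{lemma}
\begin{IEEEproof}
Consider the experiment in which the dealer keeps the first seeds that it draws. The real experiment is this one, conditioned on an event of probability at least $1/2$. So it suffices to bound, in the new experiment, the probability that the seeds are admissible and the execution is not $\sigma$-regular, and to double the result.

The shares of a fixed set $B$ are functions of $x_1,\dots,x_n$ and the seeds of $B$. By Remark~\ref{rem:view}, given the view, the honest seeds are independent and uniform, whereas $A$ and the differences $x_j'-x_j$ are fixed. An honest edge into $A$ accepts only if $b$ linearly independent parities vanish, and different edges involve disjoint sets of bits. Given the walks, any $q\ge1$ edges of one honest player into $A$ thus all accept with probability at most $2^{-bq}+2^{-W}\le2^{-(b-1)q}$. By independence, the bound $2^{-(b-1)q}$ holds for any $q$ honest edges into $A$.

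Let $p=2e^{-\eta^2d/16}$. We treat the four conditions in turn.
\begin{itemize}
\item If (R1) fails, then for some $q>\sigma$ there are $q$ honest players who are unbalanced for a set $R$ with $|R|<q/\eta$. This has probability at most $\sum_{q>\sigma}\bigl((n+1)^{1/\eta}\,np\bigr)^q$.
\item An honest player has more than $\eta d$ accepting edges into $A$ with probability at most $2^d2^{-(b-1)\eta d}=2^{-d}$. Hence, (R2) fails with probability at most $\bigl(n(p+2^{-d})\bigr)^{\sigma+1}$.
\item Let $Z$ be the number of edges from $H$ into a fixed set of $q=\sigma+1$ players. As $|H|\ge n/2$, Lemma~\ref{lem:walk} gives $\Pr\{Z<qd/4\}\le2^{qd/4}e^{-0.245qd}\le e^{-qd/20}$. Hence, (R3) fails with probability at most $(ne^{-d/20})^{\sigma+1}$.
\item If every player receives at most $8d$ edges, then (R4) fails with probability at most $\bigl(n2^{8d}2^{-(b-1)d/20}\bigr)^{\sigma+1}\le(n2^{-d})^{\sigma+1}$.
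\end{itemize}
For $d\ge C\log n$ with $C$ large enough, twice the sum of these bounds is at most $2^{-cd(\sigma+1)}$.
\end{IEEEproof}

\section{Locating the Modified Shares}\label{sec:locate}

If $\pi\ge\eta n$, then $f$ is found by Lemma~\ref{lem:list}. This section deals with the remaining case. Throughout it, we assume that the execution is $\sigma$-regular and that
\begin{equation}\label{eq:standing}
\pi<\eta n,\qquad 1\le\sigma\le\eta n/100.
\end{equation}
Our aim is a set that differs from $G$ in at most $\pi$ players, because
\begin{equation}\label{eq:dec}
|S\sd G|\le\pi\quad\Longrightarrow\quad\Dec(S)=f.
\end{equation}
Indeed, $f$ agrees with the received word on $G$, and $|S|-k-2|S\setminus G|=\pi-|S\sd G|$.

\subsection{Cores of the Conflict Graph}

We begin with three expansion properties of the honest edges.

\begin{lemma}\label{lem:expand}
Let $J,T\subseteq H$.
\begin{enumerate}[label=\alph*)]
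\item If $|A\setminus N(J)|>2\eta n$, then $|J|\le2\eta n$.
\item If $g\le n/10$ and $|A\cap N(J)|\le n/4$, then $|J|\le\eta|A\cap N(J)|+2\sigma$.
\item If $|T|\le n/80$, then at most $80\eta|T|+40\sigma$ players receive $d/20$ or more edges from $T$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
a) All edges from $J$ into $R=A\setminus N(J)$ accept, and a player who is balanced for $R$ has more than $\eta d$ edges into $R$. So every player of $J$ is unbalanced for $R$ or an exception in (R2). This gives $|J|\le\eta n+2\sigma\le2\eta n$.

b) Here, $|A|\ge0.44n$. A player of $J$ who is not an exception in (R2) has at least $(0.44-2\eta)d$ rejecting edges. They all lead into $R=A\cap N(J)$, so this player is unbalanced for $R$. Now apply (R1).

c) Otherwise, let $R$ consist of $r=\lfloor80\eta|T|+40\sigma\rfloor+1$ such players. Then $r\le2\eta n$. Counting the edges from $T$ into $R$ with (R1) gives
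\[
rd/20\le3\eta d|T|+(\eta r+\sigma)d.
\]
Hence, $r\le61\eta|T|+21\sigma$, which contradicts the choice of $r$.
\end{IEEEproof}

\begin{definition}
A \emph{core} is an independent set $I$ of $\Gamma$ with $|I|\ge n/3$ and $|I|-|N(I)|\ge g$. It is an \emph{honest core} if $|I\cap H|>2\eta n$, and a \emph{corrupt core} otherwise.
\end{definition}

The set $H$ is a core. The reconstruction can recognize cores, but it cannot tell the two kinds apart. The next lemma shows that every core is close to $H$ or very close to $B$.

\begin{lemma}\label{lem:types}
An honest core $I$ satisfies
\begin{equation}\label{eq:honest}
|H\setminus I|\le3\pi+86\sigma,\qquad|I\setminus H|\le2\pi+43\sigma.
\end{equation}
A corrupt core $I$ satisfies
\begin{equation}\label{eq:corrupt}
|I\cap H|\le3\sigma,\qquad|B\setminus I|+2g\le6\sigma.
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $I$ be honest, $J=I\cap H$, and $a=|A\setminus N(J)|$. By Lemma~\ref{lem:expand}a), $a\le2\eta n$. As $I$ is independent, $|I\setminus H|\le\pi+a$. Further, $|I|\ge|N(I)|+g\ge t-\pi-a+g$. Together, these give
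\[
|H\setminus J|\le2\pi+2a\le n/80.
\]
By (R3) and (R4), all but $2\sigma$ players of $A\setminus N(J)$ receive at least $d/5$ rejecting edges from $H$. These edges all come from $H\setminus J$. Lemma~\ref{lem:expand}c) yields $a\le42\sigma+160\eta(\pi+a)$. Hence, $a\le\pi/50+43\sigma$, and \eqref{eq:honest} follows.

Now let $I$ be corrupt. Then $|I\cap A|\ge n/3-3\eta n>2\eta n$. Let $U=H\setminus N(I)$, which contains $I\cap H$. No player of $I$ is adjacent to $U$, so Lemma~\ref{lem:expand}a) gives $|U|\le2\eta n$. We have
\[
t+2g-|U|\le|N(I)|+g\le|I|\le t-|B\setminus I|+|U|,
\]
and therefore $|B\setminus I|+2g\le2|U|\le4\eta n$. As $N(U)\subseteq B\setminus I$, Lemma~\ref{lem:expand}b) applies to $U$ and gives $|U|\le2\eta|U|+2\sigma$. Thus, $|U|\le3\sigma$, and \eqref{eq:corrupt} follows.
\end{IEEEproof}

For $g=1$, the honest players have a majority of one, and a few irregular players can hide it. Deleting some corrupted players restores the margin.

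\begin{lemma}\label{lem:find}
There is a set $D$ with $|D|\le3\sigma$ such that every critical set $X$ of the graph $\Gamma-D$ is an honest core of $\Gamma$ with $|X\cap H|\ge n/3$.
\end{lemma}
\begin{IEEEproof}
If $g>n/10$, let $D=\emptyset$. Otherwise, $|A|\ge0.44n$, and we let $D$ consist of $3\sigma$ players of $A$. In $\Gamma-D$, the set $H$ has surplus at least $g+|D|$. By Lemma~\ref{lem:critical}, so do $X$ and $J=X\cap H$. In $\Gamma$, this means
\[
|X|\ge|N(X)|+g,\qquad|J|\ge|N(J)|+g,\qquad|J|\ge g+|D|.
\]
If $g>n/10$, then $|J|>n/10$. If $g\le n/10$ and $|N(J)|\le n/4$, then Lemma~\ref{lem:expand}b) gives $|J|\le\eta|J|+2\sigma$, which contradicts $|J|>3\sigma$. So $|J|>2\eta n$ in all cases. By Lemma~\ref{lem:expand}a),
\[
|J|\ge|N(J)|+g\ge|A|-2\eta n+g\ge k-3\eta n\ge n/3.
\]
\end{IEEEproof}

\subsection{Voting}

An honest core may contain about $\pi$ corrupted players, and each of them can concentrate its edges on a few targets. A plain vote could therefore make several times $\pi$ mistakes, which is too many for \eqref{eq:dec}. However, such concentration is visible, since few honest players have many edges into any small set.

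\begin{definition}
For $X\subseteq[n]$, the set $\Vote(X)$ is computed as follows.
\begin{enumerate}
\item Let $R$ be the set of players who receive at least $d/10$ accepting and at least $d/10$ rejecting edges from $X$.
\item Let $X'$ be the set of players in $X$ with at most $50\eta d$ edges into $R$.
\item Let $\Vote(X)$ be the set of players who receive at least $d/10$ accepting edges from $X'$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:vote}
If $X$ is an honest core, then $|\Vote(X)\sd G|\le\pi/4+50\sigma$.
\end{lemma}
\begin{IEEEproof}
Let $V=X\setminus H$, so that $|V|\le2\pi+43\sigma$ by \eqref{eq:honest}. A player in $R\cap G$ receives all its rejecting edges from corrupted players. A player in $R\cap A$ who is not an exception in (R4) receives at least $d/20$ accepting edges from $V$. As $V$ has $d|V|$ edges,
\[
|R|\le20|V|+\sigma\le40\pi+861\sigma\le49\eta n.
\]
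Hence, the honest players in $X\setminus X'$ are unbalanced for $R$. By (R1) and \eqref{eq:honest}, the set $T=H\setminus X'$ satisfies
\[
|T|\le3\pi+86\sigma+\eta|R|+\sigma\le4\pi+88\sigma\le n/80.
\]
Call a player \emph{exceptional} if it is an exception in (R3) or (R4), or if it receives at least $d/20$ edges from $T$. By Lemma~\ref{lem:expand}c), there are at most $0.032\pi+43\sigma$ exceptional players.

Any other player $j$ receives at least $d/5$ edges from $H\cap X'$. If $j\in G$, they all accept, so $j\in\Vote(X)$. If $j\in A$, at most $d/20$ of them accept. If such a $j$ lies in $\Vote(X)$ nevertheless, then $j\in R$, and $j$ receives at least $d/20$ edges from $V\cap X'$. There are at most $50\eta d|V|$ edges from $V\cap X'$ into $R$. So this happens for at most $|V|/10\le0.2\pi+4.3\sigma$ players. Adding the two counts proves the claim.
\end{IEEEproof}

\section{Reconstruction of the Secret}\label{sec:rec}

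\subsection{The Reconstruction Algorithm}

To \emph{test} a polynomial $f'$ means to read the first $m+2w$ bits of $(f'[n+1],\dots,f'[n+g])$. If they form a valid string, the algorithm outputs its first $m$ bits and halts.

Lemma~\ref{lem:amd} protects only against offsets that are chosen independently of $z$. This needs care, because a corrupted player can submit a new seed. Whether its edges accept then depends on the honest blocks, and hence on $z$. The adversary can use this to steer the vote of a corrupt core. The following condition confines the resulting candidates to a small set that does not depend on $z$.

\begin{definition}\label{def:support}
A core $X$ \emph{supports} a polynomial $f'$ if
\begin{enumerate}[label=(S\arabic*),leftmargin=3em]
\item $|\Ag(f')|<k+\eta n$,
\item $|\Ag(f')\cap X|\ge n/4$, and
\item a critical set of the subgraph of $\Gamma$ induced by $\Ag(f')$ has surplus at least $2k-|\Ag(f')|$ in this subgraph.
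\end{enumerate}
\end{definition}

By Lemma~\ref{lem:critical}, these conditions can be checked in polynomial time. The reconstruction is given in Algorithm~\ref{alg:rec}, where $\sigma_{\max}=\lfloor\eta n/100\rfloor$.

\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{Received shares}
\KwOut{Secret}
Stage $0$: test every $f'$ with $|\Ag(f')|\ge k+\eta n$\;
\For{stage $\sigma=1,\dots,\sigma_{\max}$}{
  \ForEach{$D\subseteq[n]$ with $|D|\le3\sigma$}{
    Compute a critical set $X$ of $\Gamma-D$\;
    \If{$X$ is a core of $\Gamma$}{
      \ForEach{$E\subseteq[n]$ with $|E|\le50\sigma$}{
        If $f'=\Dec(\Vote(X)\sd E)$ exists and $X$ supports $f'$, test $f'$\;
      }
    }
  }
}
Stage $\sigma_{\max}+1$: test $\Dec(S)$ for every $S\subseteq[n]$ with $|S|=k$\;
\caption{Reconstruction}\label{alg:rec}
\end{algorithm}

\begin{lemma}\label{lem:candidates}
Algorithm~\ref{alg:rec} halts with an output no later than in stage $\min\{\sigma^*,\sigma_{\max}+1\}$. There is a set $\mathcal O$ of at most $n^{C_1\sigma^*}$ polynomials, determined by $\xi$ and the view of the adversary, such that $f'-f\in\mathcal O$ for every tested $f'$.
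\end{lemma}
\begin{IEEEproof}
A test of $f$ always succeeds. The view determines the error word $(c_j'-f[j])_{j\in[n]}$. By linearity, it therefore determines $\Ag(f)$, the polynomial $\Dec(S)-f$ for each $S$, and the differences $f'-f$ for the list of stage $0$. We distinguish three cases.

\emph{Case 1: $|\Ag(f)|\ge k+\eta n$.} The algorithm halts in stage $0$, and Lemma~\ref{lem:list} gives the bound.

\emph{Case 2: $|\Ag(f)|<k+\eta n$ and $\sigma^*>\sigma_{\max}$.} The last stage tests $\Dec(H)=f$. Every tested polynomial equals $\Dec(S)$ for some set $S$ of size $k$. As $\sigma^*>\eta n/100$, there are at most $2^n\le n^{C_1\sigma^*}$ such sets.

\emph{Case 3: $|\Ag(f)|<k+\eta n$ and $\sigma^*\le\sigma_{\max}$.} As $G\subseteq\Ag(f)$, the results of Section~\ref{sec:locate} apply with $\sigma=\sigma^*$.

We first show that the algorithm halts by stage $\sigma$. This stage tries the set $D$ of Lemma~\ref{lem:find} and obtains an honest core $X$. By Lemma~\ref{lem:vote}, some $E$ gives $|(\Vote(X)\sd E)\sd G|\le\pi/4$, and then $f'=f$ by \eqref{eq:dec}. Condition (S1) holds by assumption, and (S2) holds because $|X\cap H|\ge n/3$. In the subgraph induced by $\Ag(f)$, the set $H$ has surplus at least $k-(|\Ag(f)|-k)$, which gives (S3). So $f$ is tested, unless the algorithm has halted before.

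Now let $f'\ne f$ be tested in one of the stages $1,\dots,\sigma$, with a core $X$ and a set $E$. We claim that $f'=\Dec(S)$ for a set $S$ with
\begin{equation}\label{eq:near}
|S\sd H|\le268\sigma\qquad\text{or}\qquad|S\sd B|\le12\sigma.
\end{equation}
Suppose that $X$ is honest, and take $S=\Vote(X)\sd E$. By \eqref{eq:dec} and Lemma~\ref{lem:vote}, we have $\pi<|S\sd G|\le\pi/4+100\sigma$. Hence, $\pi<134\sigma$ and $|S\sd H|\le\pi+|S\sd G|\le268\sigma$.

Suppose that $X$ is corrupt, and let $I\subseteq\Ag(f')$ be the critical set in (S3). By (S1) and (S3),
\[
|I|>k-\eta n\ge n/3,\qquad|I|-|N(I)|\ge2k-|\Ag(f')|-(n-|\Ag(f')|)=g.
\]
So $I$ is a core. If $I$ were honest, then \eqref{eq:honest} for $I$, together with (S2) and \eqref{eq:corrupt} for $X$, would give
\[
|\Ag(f')|\ge|I\cap H|+|\Ag(f')\cap X\cap B|\ge(k-3\pi-86\sigma)+(n/4-3\sigma)>k+\eta n,
\]
which contradicts (S1). Thus, $I$ is corrupt, and \eqref{eq:corrupt} gives $|B\setminus\Ag(f')|+2g\le6\sigma$. Choose $S\subseteq\Ag(f')$ of size $k$ that contains $B\cap\Ag(f')$. Then $f'=\Dec(S)$ and $|S\sd B|=2|B\setminus\Ag(f')|+g\le12\sigma$. This proves the claim.

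Let $\mathcal O$ consist of $0$, the differences from stage $0$, and the polynomials $\Dec(S)-f$ for all $S$ as in \eqref{eq:near}. Its size is at most $1+n^\ell+2(n+1)^{268\sigma}\le n^{C_1\sigma}$.
\end{IEEEproof}

\subsection{Failure Probability and Complexity}

\begin{theorem}[Robust secret sharing]\label{thm:main}
For all $n>2t\ge2$ and $m,\kappa\ge1$, there is an $(n,t,m,\kappa)$ robust scheme with share size
\[
\frac{m+2\kappa}{n-2t}+O(\log(nm\kappa)).
\]
For every secret and every adversary, the dealer and the reconstruction run in expected time $\poly(n,m,\kappa)$.
\end{theorem}
\begin{IEEEproof}
Use Algorithms~\ref{alg:share} and~\ref{alg:rec} with $d=\lceil C\log n\rceil$, where $C$ is large enough for Lemmas~\ref{lem:dealer} and~\ref{lem:tail} and for $2^{cd}\ge2n^{C_1}$. The share size, the privacy, and the running time of the dealer follow from Lemma~\ref{lem:dealer}. By Lemma~\ref{lem:tail},
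\begin{equation}\label{eq:moment}
\E\bigl[n^{C_1\sigma^*}\bigr]\le n^{C_1}+\sum_{\sigma\ge2}\bigl(n^{C_1}2^{-cd}\bigr)^{\sigma}\le2n^{C_1}.
\end{equation}

Condition on $\xi$ and the view. This fixes $\sigma^*$ and the set $\mathcal O$ of Lemma~\ref{lem:candidates}, while $z$ remains uniform by Lemma~\ref{lem:dealer}~iii). A test of $f'$ reads the string $\Enc(s,z)+e$, where $e$ depends only on $f'-f$. A wrong output therefore requires that, for some element of $\mathcal O$, the offset $e$ is nonzero on its first $m$ bits and $\Enc(s,z)+e$ is valid. By Lemma~\ref{lem:amd}, \eqref{eq:moment}, and \eqref{eq:param}, the failure probability is at most
\[
\E\bigl[n^{C_1\sigma^*}\bigr]\,\frac{m+2}{2^w}\le2^{-\kappa-1}.
\]

Stage $0$ takes polynomial time. A stage $\sigma\le\sigma_{\max}$ considers at most $(n+1)^{53\sigma}$ pairs $(D,E)$, each in polynomial time. The last stage considers at most $2^n$ sets, and it is reached only if $\sigma^*>\sigma_{\max}$, in which case $2^n\le n^{C_1\sigma^*}$. So the running time is at most $n^{C_1\sigma^*}\poly(n,m,\kappa)$, and \eqref{eq:moment} bounds its expectation.
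\end{IEEEproof}

A worst-case bound on the running time is obtained by cutting off the search and increasing $d$.

\begin{corollary}\label{cor:strict}
For every integer $\sigma_0\ge1$, there is an $(n,t,m,\kappa)$ robust scheme with share size
\[
\frac{m+2\kappa}{n-2t}+O\Bigl(\frac{\kappa}{\sigma_0}+\log(nm\kappa)\Bigr)
\]
whose algorithms run in worst-case time $n^{O(\sigma_0)}\poly(m,\kappa)$. In particular, for $n=2t+1$ and any fixed $\varepsilon>0$, the overhead $(2+\varepsilon)\kappa+O(\log(nm\kappa))$ is achieved in polynomial time.
\end{corollary}
\begin{IEEEproof}
Take $d=\lceil C\log n+(\kappa+2)/(c\sigma_0)\rceil$ and stop Algorithm~\ref{alg:rec} after stage $\sigma_0$. By Lemmas~\ref{lem:tail} and~\ref{lem:candidates}, this changes the result with probability at most $2^{-\kappa-2}$. Let the dealer hand out default shares if $\kappa+2$ attempts give no admissible seeds. This event has probability at most $2^{-\kappa-2}$ and does not depend on $s$, so privacy is preserved. The total failure probability is at most $2^{-\kappa}$.
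\end{IEEEproof}

\begin{example}
Let $n=2t+1$ and $m=\kappa=\lceil\sqrt n\,\rceil$. The bound of \cite{CDF,CDFPW} gives shares of $O(n)$ bits, and that of \cite{MSV} gives $O(\sqrt n\log^2n)$ bits. Theorem~\ref{thm:main} gives $3\sqrt n+O(\log n)$ bits, and by Theorem~\ref{thm:lower} below, $3\sqrt n-O(1)$ bits are necessary.
\end{example}

\begin{remark}
The constants were chosen to keep the proofs short. They make both the logarithmic term and the exponent of the running time far too large for practical use. Note also that Lemma~\ref{lem:dealer}~iii) relies on the adversary seeing only $t$ shares, so the scheme gives no guarantee against rushing.
\end{remark}

\section{Optimality of the Share Size}\label{sec:lower}

For schemes that detect cheating, Ogata, Kurosawa, and Stinson \cite{OKS} showed that an overhead of about $2\kappa$ is necessary. One $\kappa$ prevents the adversary from guessing an honest share, and the other prevents a fresh share from fitting by chance. For completeness, we combine these two attacks in our setting, where the reconstruction sees all $n$ shares and may err.

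\begin{theorem}\label{thm:lower}
Let $2t<n\le3t$, $m\ge3$, and $\kappa\ge6$. Every $(n,t,m,\kappa)$ robust scheme has share size at least $(m+2\kappa-18)/(n-2t)$.
\end{theorem}
\begin{IEEEproof}
Let $\delta=2^{-\kappa}$. Split the players into three groups of sizes $t$, $g$, and $t$. Let $S$ be a uniform secret, let $X,Y,Z$ be the shares of the three groups, and write $p$ for the joint distribution. As $g\le t$, privacy shows that $S$ is independent of each of $X$, $Y$, and $Z$. Let $Q$ be the number of values of $Y$, and put $\theta(y)=\sqrt{2^mp(y)}$. Robustness gives functions $\psi_0(X,Y)$ and $\psi_1(Y,Z)$ that each equal $S$ with probability at least $1-\delta$.

Draw $Y$, and then draw $(S,X,Z)$ and $(S',X',Z')$ independently from the distribution given $Y$. Let $\hat S$ be the reconstruction from $(X',Y,Z)$. Put $\theta=\theta(Y)$ and
\[
\alpha=p(Y\mid S,X),\quad\alpha'=p(Y\mid S',X'),\quad\beta=p(Y\mid S,Z),\quad\beta'=p(Y\mid S',Z').
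\]
We consider two attacks by the first group on the sharing $(S,X,Y,Z)$. In the first, it draws a guess for $Y$ from $p(\cdot\mid S,X)$ and submits shares drawn from their distribution given this guess. The guess is right with probability $\alpha$, so
\begin{equation}\label{eq:attack1}
\E\bigl[\theta\cdot\mathbf 1\{\alpha\ge\theta,\ \hat S\ne S\}\bigr]\le\delta.
\end{equation}
In the second attack, it submits an independent sample $x'$ of $X$. Given $Y=y$, the event that $X'=x'$, $S'=\psi_0(x',y)$, and $\alpha'<\theta$ has probability at most $2^{-m}p(x')\theta(y)/p(y)=p(x')/\theta(y)$. Hence,
\begin{equation}\label{eq:attack2}
\E\bigl[\theta\cdot\mathbf 1\{\alpha'<\theta,\ S'=\psi_0(X',Y),\ \hat S\ne S\}\bigr]\le\delta.
\end{equation}
The same two attacks by the third group on the sharing $(S',X',Y,Z')$ give the corresponding bounds for the events $\{\beta'\ge\theta,\ \hat S\ne S'\}$ and $\{\beta<\theta,\ S=\psi_1(Y,Z),\ \hat S\ne S'\}$.

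Let $\mathcal F$ be the event that all of the following hold:
\begin{itemize}
\item $\alpha\ge\theta\Leftrightarrow\alpha'\ge\theta$ and $\beta\ge\theta\Leftrightarrow\beta'\ge\theta$,
\item $S\ne S'$, $S'=\psi_0(X',Y)$, and $S=\psi_1(Y,Z)$,
\item $p(Y)\ge1/(64Q)$.
\end{itemize}
Given $Y$, the first item says that two independent and identically distributed variables with four possible values coincide. So $\Pr\{\mathcal F\}\ge1/4-2^{-m}-2\delta-1/64\ge1/16$. On $\mathcal F$, the output $\hat S$ differs from $S$ or from $S'$, and therefore one of the four events above occurs. It follows that
\[
4\delta\ge\E[\theta\cdot\mathbf 1_{\mathcal F}]\ge\frac1{16}\sqrt{\frac{2^m}{64Q}},
\]
that is, $Q\ge2^{m+2\kappa-18}$. As $Y$ consists of $g$ shares, the claim follows.
\end{IEEEproof}

Theorems~\ref{thm:main} and~\ref{thm:lower} together give the following characterization.

\begin{corollary}
For $2t<n\le3t$, $m\ge3$, and $\kappa\ge6$, the least share size of an $(n,t,m,\kappa)$ robust scheme differs from $(m+2\kappa)/(n-2t)$ by $O(\log(nm\kappa))$.
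\end{corollary}

\section{Conclusion}

We have determined the share size of robust secret sharing against non-rushing adversaries, and thereby the cost per channel of one-round secure message transmission, up to an additive logarithmic term for $2t<n\le3t$. The optimal size is attained with reconstruction in expected polynomial time. The players' mutual verification takes only logarithmic space, because it serves to order the candidates and does not have to be reliable itself.

Three questions remain open. First, with a worst-case polynomial running time, our shares are longer by $\varepsilon\kappa$ bits, and we do not know whether this is necessary. Second, the coefficient of $\kappa$ for rushing adversaries is not determined by our results. Third, it would be useful to find a version of the scheme whose constants are small enough for applications.

\begin{thebibliography}{99}
\bibitem{Shamir} A.~Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol.~22, no.~11, pp.~612--613, 1979.
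\bibitem{MS} R.~J. McEliece and D.~V. Sarwate, ``On sharing secrets and Reed--Solomon codes,'' \emph{Commun. ACM}, vol.~24, no.~9, pp.~583--584, 1981.
\bibitem{DDWY} D.~Dolev, C.~Dwork, O.~Waarts, and M.~Yung, ``Perfectly secure message transmission,'' \emph{J. ACM}, vol.~40, no.~1, pp.~17--47, 1993.
\bibitem{KS} K.~Kurosawa and K.~Suzuki, ``Almost secure (1-round, $n$-channel) message transmission scheme,'' \emph{IEICE Trans. Fundamentals}, vol.~E92-A, no.~1, 2009.
\bibitem{BPRW} A.~Bishop, V.~Pastro, R.~Rajaraman, and D.~Wichs, ``Essentially optimal robust secret sharing with maximal corruptions,'' in \emph{EUROCRYPT}, 2016.
\bibitem{MSV} P.~Manurangsi, A.~Srinivasan, and P.~N. Vasudevan, ``Nearly optimal robust secret sharing against rushing adversaries,'' in \emph{CRYPTO}, 2020.
\bibitem{RB} T.~Rabin and M.~Ben-Or, ``Verifiable secret sharing and multiparty protocols with honest majority,'' in \emph{ACM Symp. Theory of Computing}, 1989.
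\bibitem{CFOR} A.~Cevallos, S.~Fehr, R.~Ostrovsky, and Y.~Rabani, ``Unconditionally-secure robust secret sharing with compact shares,'' in \emph{EUROCRYPT}, 2012.
\bibitem{FY19} S.~Fehr and C.~Yuan, ``Towards optimal robust secret sharing with security against a rushing adversary,'' in \emph{EUROCRYPT}, 2019.
\bibitem{FY20} S.~Fehr and C.~Yuan, ``Robust secret sharing with almost optimal share size and security against rushing adversaries,'' in \emph{Theory of Cryptography Conf.}, 2020, pp.~470--498.
\bibitem{CDF} R.~Cramer, I.~Damg{\aa}rd, and S.~Fehr, ``On the cost of reconstructing a secret, or VSS with optimal reconstruction phase,'' in \emph{CRYPTO}, 2001.
\bibitem{CDFPW} R.~Cramer, Y.~Dodis, S.~Fehr, C.~Padr\'o, and D.~Wichs, ``Detection of algebraic manipulation with applications to robust secret sharing and fuzzy extractors,'' in \emph{EUROCRYPT}, 2008.
\bibitem{CDDFS} R.~Cramer, I.~Damg{\aa}rd, N.~D\"ottling, S.~Fehr, and G.~Spini, ``Linear secret sharing schemes from error correcting codes and universal hash functions,'' in \emph{EUROCRYPT}, 2015.
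\bibitem{Cheraghchi} M.~Cheraghchi, ``Nearly optimal robust secret sharing,'' Cryptology ePrint Archive, Paper 2015/951, 2015.
\bibitem{OKS} W.~Ogata, K.~Kurosawa, and D.~R. Stinson, ``Optimum secret sharing scheme secure against cheating,'' \emph{SIAM J. Discrete Math.}, vol.~20, no.~1, pp.~79--95, 2006.
\bibitem{Shoup} V.~Shoup, ``New algorithms for finding irreducible polynomials over finite fields,'' \emph{Math. Comp.}, vol.~54, pp.~435--447, 1990.
\bibitem{GR} V.~Guruswami and A.~Rudra, ``Explicit codes achieving list decoding capacity: Error-correction with optimal redundancy,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~1, pp.~135--150, 2008.
\bibitem{GW} V.~Guruswami and C.~Wang, ``Linear-algebraic list decoding for variants of Reed--Solomon codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~6, pp.~3257--3268, 2013.
\bibitem{KRSW} S.~Kopparty, N.~Ron-Zewi, S.~Saraf, and M.~Wootters, ``Improved decoding of folded Reed--Solomon and multiplicity codes,'' in \emph{IEEE Symp. Foundations of Computer Science}, 2018.
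\bibitem{Gillman} D.~Gillman, ``A Chernoff bound for random walks on expander graphs,'' \emph{SIAM J. Comput.}, vol.~27, no.~4, pp.~1203--1220, 1998.
\bibitem{LP} C.~A. Le\'on and F.~Perron, ``Optimal Hoeffding bounds for discrete reversible Markov chains,'' \emph{Ann. Appl. Probab.}, vol.~14, no.~2, pp.~958--970, 2004.
\bibitem{AGHP} N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta, ``Simple constructions of almost $k$-wise independent random variables,'' \emph{Random Structures Algorithms}, vol.~3, no.~3, pp.~289--304, 1992.
\bibitem{NT} G.~L. Nemhauser and L.~E. Trotter, ``Vertex packings: Structural properties and algorithms,'' \emph{Math. Programming}, vol.~8, pp.~232--248, 1975.
\bibitem{Zhang} C.-Q. Zhang, ``Finding critical independent sets and critical vertex subsets are polynomial problems,'' \emph{SIAM J. Discrete Math.}, vol.~3, no.~3, pp.~431--438, 1990.
\bibitem{HLW} S.~Hoory, N.~Linial, and A.~Wigderson, ``Expander graphs and their applications,'' \emph{Bull. Amer. Math. Soc.}, vol.~43, no.~4, pp.~439--561, 2006.
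\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:list}}\label{app:list}

We follow the linear-algebraic decoder of \cite{GW} and the pruning step of \cite{KRSW}. Write the received word as $(y_0,\dots,y_{un-1})\in\F^{un}$. We look for polynomials $A_0,\dots,A_\ell$, not all zero, with $\deg A_0<n\ell+uk$ and $\deg A_h\le n\ell$ for $h\ge1$, such that
\[
A_0(\omega^i)+\sum_{h=1}^{\ell}A_h(\omega^i)\,y_{i+h-1}=0
\]
whenever the positions $i,\dots,i+\ell-1$ lie in one block. There are at most $nu$ conditions and more than $n\ell^2=nu$ unknowns, so a solution exists.

If $|\Ag(f')|\ge k+\eta n$, then the polynomial $A_0(X)+\sum_hA_h(X)f'(\omega^{h-1}X)$ has at least
\[
(k+\eta n)(u-\ell)\ge uk+3n\ell-2n\ell=uk+n\ell
\]
roots. This exceeds its degree, so it vanishes. In particular, if the list is nonempty, then $A_1,\dots,A_\ell$ are not all zero.

Consider the homogeneous equation $\sum_hA_h(X)f'(\omega^{h-1}X)=0$. After dividing it by a power of $X$, we may assume that $\sum_hA_h(0)Y^{h-1}$ is a nonzero polynomial. If the lowest term of a nonzero solution has degree $i$, then $\omega^i$ is a root of this polynomial. The elements $\omega^i$ with $i<uk$ are distinct, so at most $\ell-1$ values of $i$ occur. Thus, the list lies in an affine space of dimension less than $\ell$, which is computed by linear algebra.

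A nonzero polynomial of degree less than $uk$ vanishes on fewer than $k$ blocks. As long as an affine space containing a list element $f'$ has positive dimension, prescribing some block in $\Ag(f')$ therefore lowers its dimension. So $f'$ is singled out by fewer than $\ell$ blocks of the received word. Trying all such sets of blocks proves the lemma.

\section{Proof of Lemma~\ref{lem:walk}}\label{app:walk}

The Margulis--Gabber--Galil graph on $\mathbb Z_n\times\mathbb Z_n$ is explicit and $8$-regular, and its nontrivial eigenvalues have absolute value at most $5\sqrt2$ \cite[Theorem~8.2]{HLW}. Let $\lambda=\eta/2$. For a suitable constant even power of this graph, the transition matrix $P$ satisfies
\[
0\preceq P\preceq(1-\lambda)\Pi+\lambda\,\mathrm{Id},
\]
where $\Pi$ is the averaging operator. Let $V_1,\dots,V_d$ be the walk from a uniform start, and let $j_l$ be the first coordinate of $V_l$. The seed has $O(d+\log n)$ bits.

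For $\zeta>0$, let $\varphi$ be the function on vertices that equals $\zeta$ if the first coordinate lies in $R$, and $1$ otherwise. Let $\Phi$ be the corresponding diagonal matrix. With the inner product of the uniform distribution,
\[
\E[\zeta^Z]=\bigl\langle\sqrt\varphi,\,(\Phi^{1/2}P\Phi^{1/2})^{d-1}\sqrt\varphi\bigr\rangle\le\vartheta^d
\]
for every $\vartheta\ge\E\varphi$ with $\Phi^{1/2}((1-\lambda)\Pi+\lambda\,\mathrm{Id})\Phi^{1/2}\preceq\vartheta\,\mathrm{Id}$. The value $\vartheta=(1-\lambda)\E\varphi+\lambda\max\varphi$ always qualifies. For $0<y<1$, this gives
\[
\E[(1-y)^Z]\le e^{-y(1-\lambda)\rho d},\qquad\E[(1+y)^Z]\le e^{y(\rho+\lambda)d}.
\]
Taking $y=1/2$ in the first bound proves the claim on $\E[2^{-Z}]$. For $y=\eta/4$, Markov's inequality bounds each of the probabilities $\Pr\{Z<(\rho-\eta)d\}$ and $\Pr\{Z>(\rho+\eta)d\}$ by $e^{(-y\eta/2+y^2)d}=e^{-\eta^2d/16}$.

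Finally, let $\zeta=2$ and $\vartheta=1+4\rho$. By the Cauchy--Schwarz inequality, the required matrix inequality holds if $(1-\lambda)\,\E[\varphi/(\vartheta-\lambda\varphi)]\le1$. Since $\vartheta-2\lambda\ge(\vartheta-\lambda)/2$, the left-hand side is at most
\[
\frac{(1-\lambda)(1+3\rho)}{1-\lambda+4\rho}\le1.
\]
Hence, $\E[2^Z]\le(1+4\rho)^d\le e^{4\rho d}$.

\end{document}
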